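\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}[equation]{Theorem}
\numberwithin{equation}{section}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{defin}[equation]{Definition}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\CP{{\mathbb C}P}
\def\cA{{\mathcal A}}
\def\ebar{{\overline e}}
\def\BPt{\widetilde{BP}}
\def\ot{\otimes}
\def\Hom{\operatorname{Hom}}

\begin{document}
\title[Partial Stirling numbers and Novikov exponents]
{Partial Stirling numbers and exponents in the unstable Novikov spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The partial Stirling numbers $T_j(k)$ determine the $v_1$-periodic exponent of $SU(n)$, and Davis has conjectured that at odd primes this is the exponent of all the torsion in $\pi_*(SU(n))$. We prove the conjecture for the graded group associated to the Novikov filtration, by showing that the $T_j(k)$ annihilate the unstable Novikov $E_2$-term in every positive filtration. The same bound holds, at every prime, for the loop space of any simply connected finite $H$-space with rational generators in degrees less than $2n$, and it is best possible. For compact Lie groups we also show that extensions across $r$ filtrations add at most $O(r)$ to the exponent. The conjecture for the ungraded homotopy groups is not settled.
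\end{abstract}
\maketitle

\section{Main results}\label{intro}
Fix a prime $p$, at which all spaces and groups will be localized, and write $\nu$ for the $p$-adic valuation. For positive integers $j$, $k$, and $n$, set
$$T_j(k)=\sum_{p\nmid i}(-1)^{i+1}\tbinom ji i^k,\qquad e(k,n)=\min_{j\ge n}\nu(T_j(k)),\qquad \ebar(n)=\max_k e(k,n).$$
For $p=2$, the $T_j(k)$ are the partial Stirling numbers studied by Davis in \cite{Dpart}. If $p$ or $n$ is odd, then $v_1^{-1}\pi_{2k}(SU(n))\cong\Z/p^{e(k,n)}$ (\cite{D91}, \cite{BD}), and this group is a summand of an actual homotopy group (\cite{DM}). Hence $\pi_*(SU(n))$ has an element of order $p^{\ebar(n)}$. Davis and Sun proved that $\ebar(n)\ge n-1+\nu([n/p]!)$, and in \cite[\S2]{DS} Davis conjectured that, for odd $p$, no element has larger finite order. The best published upper bound, due to Davis and Theriault (\cite{DT}), is quadratic in $n$.

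The lower bounds come from the unstable Novikov spectral sequence $E_r^{s,t}(X)\Rightarrow\pi_{t-s}(X)$ of \cite{BCM}. Denote its filtration of $\pi_*(X)$ by $F^s$. For the spaces considered here, all torsion lies in $F^1$. The groups $E_2^{s,t}(SU(n))$ vanish for even $t$, and
\begin{equation}\label{oneline}E_2^{1,2k+1}(SU(n))\cong\Z/p^{e(k,n)}\quad\text{for }k\ge n\end{equation}
(\cite{Ben}, \cite{D91}, \cite{BD}). The higher lines involve $v_h$-periodicity for every $h$ and are largely unknown. Our first theorem says that their exponents never exceed that of the 1-line.

\begin{thm}\label{SU} Let $n\ge2$. For all $s\ge1$, $k\ge1$, and $j\ge n$,
$$T_j(k)\cdot E_2^{s,2k+1}(SU(n))=0.$$
Consequently:
\begin{enumerate}
\item The largest order of an element of positive filtration in $E_2(SU(n))$ is exactly $p^{\ebar(n)}$.
\item In $\pi_*(SU(n))$ we have $p^{\ebar(n)}F^s\subset F^{s+1}$ for all $s\ge1$. If $p$ or $n$ is odd, no smaller power of $p$ has this property.
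\end{enumerate}
\end{thm}

Part (2) is Davis's conjecture for the associated graded group. For example, if $p=3$ and $n=40$, the exponent of $\bigoplus_{s\ge1}F^s/F^{s+1}$ is exactly $3^{45}$, by the value of $\ebar(40)$ tabulated in \cite{DS}. The upper bound supplied by \cite{DT} is $3^{193}$.

At $p=2$, each valuation computed in \cite{Dpart} now gives a bound in all filtrations. Thus $\nu(T_9(k))=7$ for $k\equiv4$ mod 8, so $2^7$ annihilates $E_2^{s,2k+1}(SU(9))$ for these $k$ and all $s\ge1$. By \cite{D12}, if $a\ge3$ and $\epsilon\in\{0,1\}$, then $\ebar(2^a+\epsilon)=3\cdot2^{a-1}-1+\epsilon$.

Our second theorem shows that the same numbers bound all finite $H$-spaces. We use the spectral sequence of the loop space, which converges to the same homotopy groups, shifted by one. No assumption on the torsion in $H_*(X)$ is then needed, so the spinor groups and the exceptional groups are covered at all primes.

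\begin{thm}\label{H} Let $n\ge2$, and let $X$ be a simply connected finite $H$-space whose rational cohomology is generated in degrees $\le2n-1$. Then $E_2^{s,t}(\Omega X)=0$ for odd $t$, and
$$p^{e(k,n)}\cdot E_2^{s,2k}(\Omega X)=0\quad\text{for all }s\ge1\text{ and }k\ge1.$$
For every $k\ge n$ this is best possible: $E_2^{1,2k}(\Omega SU(n))$ has an element of order $p^{e(k,n)}$.
\end{thm}

For a simple Lie group, one can take $n$ to be the Coxeter number. Proposition \ref{loop} gives a finer bound, which uses the degrees of all the generators.

These theorems say nothing about extensions, and a priori each filtration could add another $\ebar(n)$ to the exponent. Our third theorem shows that, for Lie groups, each adds on average only a constant, independent of the group. Let
$$g(r)=\begin{cases}[\frac r{p-1}]+\nu([\frac r{p-1}]!)&p\text{ odd}\\[2pt] r+[\frac r2]+\nu(r!)&p=2.\end{cases}$$
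Then $g(r)\le pr/(p-1)^2$ for odd $p$, and $g(r)\le5r/2$ for $p=2$.

\begin{thm}\label{ext} Let $G$ be a simply connected compact Lie group whose rational cohomology is generated in degrees $\le 2n-1$, with $n\ge2$. For all $s\ge1$ and $r\ge0$, we have
$$p^{\ebar(n)+g(r)}F^s\subset F^{s+2r+2}$$
in $\pi_*(\Omega G)$. The same inclusion holds in $\pi_*(SU(n))$.
\end{thm}

In particular, for odd $p$ the bound $p^{\ebar(n)}$ holds with no loss on any $2p-2$ consecutive filtrations. We do not exclude extensions across longer ranges, and so we do not prove Davis's conjecture itself. What Theorem \ref{ext} shows is that the nonzero multiples of an element of order $p^{\ebar(n)+d}$ would have to be spread over a range of filtrations growing at least linearly in $d$.

The proofs use the Adams operations $\psi^i$ for all $i\ge1$, including the multiples of $p$, which exist only unstably. Their integrality in cobordism is due to Wilson (\cite[11.53]{W82}). Strong and Whitehouse (\cite{SW}) showed that suitable infinite sums of them form the center of the ring of additive unstable operations of bidegree $(0,0)$, and Vishik (\cite[\S6.3]{Vi}) used them to bound orders of differentials in algebraic cobordism. We combine them with the classical principle that a central operation acts on an Ext group in the same way through either variable.

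Section \ref{mainpf} deduces the three theorems from three propositions. Two of these are proved in Section \ref{adams}. The remaining one is proved in Section \ref{cobar}, by an explicit homotopy in the unstable cobar complex.

\section{Proofs of main theorems}\label{mainpf}
We first state the propositions. Given a set $W$ of positive integers and $k\ge1$, let $I(W,k)\subset\Z$ be the ideal consisting of the finite sums $\sum_{i\ge1}a_ii^k$, with $a_i\in\Z$, for which
\begin{equation}\label{rel}\sum_{i\ge1}a_ii^w=0\quad\text{for all }w\in W\text{ with }w<k.\end{equation}

\begin{prop}\label{loop} Let $Y$ be a simply connected loop space whose homology is free, of finite type, and concentrated in even degrees, and whose rational Pontryagin ring is commutative. Let $W=\{w:\pi_{2w}(Y)\ot\Q\ne0\}$. Then $E_2^{s,t}(Y)=0$ for odd $t$, and the following hold.
\begin{enumerate}
\item[(a)] The ideal $I(W,k)$ annihilates $E_2^{s,2k}(Y)$ for $s\ge1$, and also for $s=0$ if $k\notin W$.
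\item[(b)] Let $\ell$ be a positive integer. A loop map $Y\to Y$ which is multiplication by $\ell^{w+1}$ on each $\pi_{2w}(Y)\ot\Q$ is multiplication by $\ell^{k+1}$ on $E_2^{s,2k}(Y)$.
\end{enumerate}
\end{prop}

For example, $Y=\Omega G_2$ has $W=\{1,5\}$. The ideal contains $(p^k-p)(p^k-p^5)$ for all $k$, contains $p^k-p$ for $k\le5$, and contains 1 for $k=1$. So $p^6$ annihilates the $E_2$-term in positive filtrations, at every prime. For $p=3$ and 5, this is the homotopy exponent of $G_2$ (\cite{DT}).

\begin{prop}\label{lin} Let $W=\{1,\ldots,n-1\}$.
\begin{enumerate}
\item[(a)] The ideal $I(W,k)$ annihilates $E_2^{s,2k+1}(SU(n))$ for $s\ge1$.
\item[(b)] Let $\ell$ be a positive integer. A self-map of $SU(n)$ which is multiplication by $\ell^{w+1}$ on each $\pi_{2w+1}(SU(n))\ot\Q$ is multiplication by $\ell^{k+1}$ on $E_2^{s,2k+1}(SU(n))$.
\end{enumerate}
\end{prop}

\begin{prop}\label{sharp} If $k\ge n\ge2$, then $E_2^{1,2k}(\Omega SU(n))$ has an element of order $p^{e(k,n)}$.\end{prop}

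Stirling numbers of the second kind enter through the formula
\begin{equation}\label{stir}j!\,S(w,j)=\sum_{i\ge1}(-1)^{j-i}\tbinom ji i^w\qquad(w\ge1),\end{equation}
whose left side vanishes when $w<j$. The first part of the next lemma is from \cite{D08}.

\begin{lem}\label{num} If $k\ge n$, then $e(k,n)=\min_{j\ge n}\nu(j!\,S(k,j))$. In particular $e(k,n)\ge\nu(n!)$ for $k\ge n$, and $e(k,k)=\nu(k!)$. If $n\ge2$, then
$$\ebar(n)\le n-1+\nu((n-1)!).$$
\end{lem}
\begin{proof} By (\ref{stir}), $T_j(k)\equiv\pm j!\,S(k,j)$ mod $p^k$. The term $j=k$ has valuation $\nu(k!)<k$, so the two minima agree.

For the last claim, let $f(x)=x^k$ for $p\nmid x$, and $f(x)=0$ for $p\mid x$. On the nonnegative integers, $f$ has the Newton series $\sum_{j\ge1}\pm T_j(k)\binom xj$. Let $q(x)$ be the sum of the terms with $j<n$, and let $e=e(k,n)$. Then $q(1)=1$, and $q(x)\equiv f(x)$ mod $p^e$ for integers $x\ge0$. Hence the polynomial $q(py)/p^e$ is an integral combination of the $\binom yj$ with $j<n$. Put $y=1/p$. Since $\nu\binom{1/p}j=-j-\nu(j!)$, we get $e\le n-1+\nu((n-1)!)$.
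\end{proof}

\begin{cor}\label{ideal} If $W\subset\{1,\ldots,n-1\}$, then $I(W,k)$ contains an integer of valuation at most $e(k,n)$.\end{cor}
\begin{proof} The coefficients in (\ref{stir}) satisfy (\ref{rel}) whenever $j\ge\min(n,k)$. If $k\ge n$, use all $j\ge n$ and Lemma \ref{num}. If $k<n$, use $j=k$ and $\nu(k!)=e(k,k)\le e(k,n)$.\end{proof}

\begin{proof}[Proof of Theorem \ref{SU}] By Proposition \ref{lin}(a) and Corollary \ref{ideal}, $p^{e(k,n)}$ annihilates $E_2^{s,2k+1}(SU(n))$, and it divides each $T_j(k)$ with $j\ge n$. Together with (\ref{oneline}) and the periodicity of $e(k,n)$ in $k$, this gives (1).

The inclusion in (2) holds because $F^s/F^{s+1}$ is a subquotient of $E_2^{s,*}$. Its sharpness is known. If $p$ or $n$ is odd, the $v_1$-periodic summands $\Z/p^{e(k,n)}$ of \cite{D91}, \cite{BD}, and \cite{DM} are detected isomorphically on the 1-line; see also \cite[\S\S2,4]{DS}.
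\end{proof}

\begin{proof}[Proof of Theorem \ref{H}] The loop space theorem (\cite{Lin}, \cite{Kane}; for Lie groups, \cite{Bott}) says that $H_*(\Omega X)$ is torsion-free and concentrated in even degrees. In particular, $\Omega X$ is simply connected. It is homotopy commutative because $X$ is an $H$-space. So Proposition \ref{loop} applies, with $W\subset\{1,\ldots,n-1\}$. Corollary \ref{ideal} gives the bound, and Proposition \ref{sharp} its sharpness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}] Choose a prime $\ell$ which does not divide the order of the Weyl group, and which is a primitive root mod $p^2$ if $p$ is odd, and is 3 mod 8 if $p=2$. The usual formulas for $\nu(\ell^a-1)$ give
\begin{equation}\label{gsum}\sum_{a=1}^r\nu(\ell^a-1)=g(r).\end{equation}
By the theorem of Sullivan and Wilkerson (\cite{Wk}), some self-map of $BG$ is multiplication by $\ell^j$ on each $H^{2j}(BG;\Q)$. Its double loop $\phi:\Omega G\to\Omega G$ satisfies the hypothesis of Proposition \ref{loop}(b).

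Let $Q$ be the quotient $F^s/F^{s+2r+2}$ of subgroups of one homotopy group of $\Omega G$. As the $E_2$-term vanishes for odd $t$, there is a $\phi$-invariant filtration
$$Q=Q_0\supset Q_1\supset\cdots\supset Q_{r+1}=0$$
and an integer $k_0$ such that $Q_j/Q_{j+1}$ is a subquotient of $E_2^{\sigma,2(k_0+j)}$ for some $\sigma\ge1$. Let $\lambda_j=\ell^{k_0+j+1}$. Both $\phi-\lambda_j$ and $p^{\ebar(n)}$ carry $Q_j$ into $Q_{j+1}$. Therefore, for $0\le j\le r$,
$$p^{\ebar(n)}L_j(\phi)=0\text{ on }Q,\qquad\text{where }L_j(x)=\prod_{i\ne j}(x-\lambda_i).$$
Lagrange interpolation gives $1=\sum_jL_j(x)/L_j(\lambda_j)$. By (\ref{gsum}) and the definition of $g$,
$$\nu(L_j(\lambda_j))=g(j)+g(r-j)\le g(r).$$
So $p^{g(r)}$ is a $\Z_{(p)}$-combination of the $L_j(x)$, and $p^{\ebar(n)+g(r)}Q=0$.

For $\pi_*(SU(n))$, loop the self-map of $BSU(n)$ only once, and use Proposition \ref{lin}(b) and Theorem \ref{SU}.
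\end{proof}

\section{Proofs of results about loop spaces}\label{adams}
Here we prove Propositions \ref{loop} and \ref{sharp}. We enlarge the homotopy category so that every $\psi^i$ becomes a morphism, and check that the $E_2$-term is still a functor.

Let $A=BP_*$. Call a pointed, simply connected space {\em even} if its homology is free, of finite type, and concentrated in even degrees. If $X$ is even, then $BP_*X$ is a free $A$-module. We regard it as a subgroup of $BP_*X\ot\Q=A\ot H_*(X;\Q)$.

Let $N$ be a free $A$-module of finite type, on generators of positive even degrees $2d_\alpha$. Put $K(N)=\prod_\alpha\underline{BP}_{2d_\alpha}$, where $\underline{BP}_m$ is the $m$th space of the $\Omega$-spectrum for $BP$. Then $\pi_*K(N)=N$, and $K(N)$ is even by Wilson's theorem (\cite{W73}). For even $X$, the universal coefficient theorem gives
\begin{equation}\label{uct}[X,K(N)]=\Hom_A(\BPt_*X,N).\end{equation}
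Let $\varepsilon:\BPt_*K(N)\to N$ correspond to the identity map.

The functor $RX=\Omega^\infty(BP\wedge X)=K(\BPt_*X)$ is the triple associated to the adjunction (\ref{uct}). By \cite{BCM}, $E_2^{s,t}(X)$ is the cohomology of the cosimplicial abelian group
\begin{equation}\label{C}C^{s,t}(X)=\pi_t(R^{s+1}X)=\BPt_t(R^sX).\end{equation}
These groups are torsion-free, and they vanish for odd $t$.

\begin{defin}\label{Adef} The objects of the category $\cA$ are the even spaces. A morphism $X\to X'$ is a map of graded coalgebras $f:H_*(X;\Q)\to H_*(X';\Q)$ such that $1\ot f$ carries $BP_*X$ into $BP_*X'$.\end{defin}

Every map of even spaces induces a morphism. By the K\"unneth theorem, $X\times X'$ is a product in $\cA$.

\begin{lem}\label{adj} For even $X$, the functions
$$[X,K(N)]\longrightarrow\cA(X,K(N))\longrightarrow\Hom_A(\BPt_*X,N)$$
are bijections, where the second sends $f$ to $\varepsilon\circ(1\ot f)$.\end{lem}
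\begin{proof} The composite is (\ref{uct}), so it is enough that the second function be injective. Rationally, $K(N)$ is a product of Eilenberg--Mac\,Lane spaces. The map $\varepsilon:\widetilde H_*(K(N);\Q)\to N\ot\Q$ is left inverse to the Hurewicz map, so the image of its dual generates the algebra $H^*(K(N);\Q)$. Hence $\varepsilon\circ(1\ot f)$ determines the algebra map dual to $f$.\end{proof}

Thus (\ref{uct}) extends to an adjunction on $\cA$, and $R$ extends to a triple on $\cA$. A morphism $K(N)\to K(N')$ comes from a unique homotopy class, so it induces a homomorphism on $\pi_{2k}=\cA(S^{2k},-)$. It follows that $C^{\bullet,2k}$ and $E_2^{s,2k}$ are functors on $\cA$.

For $i\ge1$, let $\psi^i$ be multiplication by $i^d$ on $H_{2d}(X;\Q)$. This is a coalgebra map, and it commutes with every morphism of $\cA$. The next lemma is a form of Wilson's integrality theorem.

\begin{lem}\label{int} For every even $X$ and every $i\ge1$, $\psi^i$ belongs to $\cA(X,X)$.\end{lem}
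\begin{proof} On a finite product of copies of $\CP^\infty$, the operation $\psi^i$ is induced by the map of degree $i$ on each factor.

Ravenel and Wilson (\cite[4.7]{RW}) proved that the Hopf ring $BP_*(\underline{BP}_{2*})$ is generated over $A[BP^*]$ by the classes coming from the orientation $\CP^\infty\to\underline{BP}_2$. Hence, for $d\ge1$, $BP_*(\underline{BP}_{2d})$ is spanned by the images of the $BP$-homology of finite products of copies of $\CP^\infty$, under maps classifying sums of classes $vx_1\cdots x_m$ with $v\in BP^*$. Since $\psi^i$ commutes with these maps, the lemma holds for $\underline{BP}_{2d}$. By the K\"unneth theorem it holds for every $K(N)$.

For general $X$, the unit $X\to RX$ embeds $BP_*X$ as a direct summand of $BP_*RX$. Thus $BP_*X=(BP_*X\ot\Q)\cap BP_*RX$, and $1\ot\psi^i$ preserves both groups on the right.
\end{proof}

Define a {\em resolution} of $X$ to be an augmented cosimplicial object $X\to K^\bullet$ of $\cA$ such that each $K^s$ has the form $K(N)$, and the augmented cosimplicial $A$-module $\BPt_*X\to\BPt_*K^\bullet$ admits extra codegeneracies $s^{-1}$. The standard example is $X\to R^{\bullet+1}X$, with $s^{-1}=\varepsilon$. The following is the usual comparison lemma for the cohomology of a triple.

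\begin{lem}\label{comp} For each resolution $X\to K^\bullet$ there is an isomorphism $E_2^{s,2k}(X)\cong H^s(\pi_{2k}K^\bullet)$. It is natural for morphisms of augmented cosimplicial objects of $\cA$.\end{lem}
\begin{proof} Consider the double complex $\pi_{2k}(R^{q+1}K^s)$, for $q,s\ge0$. The functor $R^{q+1}$ factors through $\BPt_*$. So for fixed $q$, the augmented cosimplicial group $\pi_{2k}R^{q+1}X\to\pi_{2k}R^{q+1}K^\bullet$ has extra codegeneracies, and is exact. For fixed $s$, the object $K^s=K(N)$ is an algebra over the triple $R$. So $\pi_{2k}K^s\to\pi_{2k}R^{\bullet+1}K^s$ is exact too. Hence both $\pi_{2k}R^{\bullet+1}X$ and $\pi_{2k}K^\bullet$ map to the total complex by natural quasi-isomorphisms.
\end{proof}

\begin{cor}\label{scalar} Let $X$ and $X'$ be even.
\begin{enumerate}
\item The morphism $\psi^i$ induces multiplication by $i^k$ on $E_2^{s,2k}(X)$.
\item The projections induce $E_2(X\times X')\cong E_2(X)\oplus E_2(X')$.
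\end{enumerate}\end{cor}
\begin{proof} (1) Since $\psi^i$ commutes with all morphisms, applying it to $X$ and to every $K^s$ gives an endomorphism of a resolution. For $y\in\pi_{2k}K^s=\cA(S^{2k},K^s)$ we have $\psi^i\circ y=y\circ\psi^i=i^ky$, because on $S^{2k}$ the morphism $\psi^i$ is induced by a map of degree $i^k$. Now apply Lemma \ref{comp}.

(2) The product of two resolutions is a resolution. Indeed $K(N)\times K(N')=K(N\oplus N')$, and the extra codegeneracies can be extended to unreduced homology and tensored together. Apply Lemma \ref{comp} again.
\end{proof}

\begin{proof}[Proof of Proposition \ref{loop}] The loop multiplication $\mu$ makes $\cA(Y,Y)$ a group, with product $f*f'=\mu\circ(f,f')$. By Corollary \ref{scalar}(2) and the unit law, $\mu$ induces addition on $E_2(Y)$. Hence $f*f'$ induces the sum of the maps induced by $f$ and $f'$.

The Hopf algebra $H_*(Y;\Q)$ is commutative and cocommutative, and is generated by its primitives $\pi_*(Y)\ot\Q$. Its Hopf algebra endomorphisms, which include the $\psi^i$, are therefore closed under $*$ and $*$-inverses. They are determined by their values on primitives, where $*$ is addition.

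The map in (b) thus agrees in $\cA$ with the $\ell$-fold product $\psi^\ell*\cdots*\psi^\ell$. By Corollary \ref{scalar}(1), it acts on $E_2^{s,2k}(Y)$ as $\ell\cdot\ell^k$. This proves (b).

For (a), suppose that the $a_i$ satisfy (\ref{rel}), and let $f$ be the $*$-product of the powers $(\psi^i)^{*a_i}$. Then $f$ acts on $E_2^{s,2k}(Y)$ as $\sum a_ii^k$, and we must show that this action is zero. By (\ref{rel}), $f$ kills the primitives of degree less than $2k$. So it kills $\widetilde H_m(Y;\Q)$ for all $m<2k$.

Give $Y$ a cell structure with only even cells, and let $\iota:Y'\to Y$ be the inclusion of the $2k$-skeleton. If a map of even spaces is a homology isomorphism in degrees $\le2k$, then $R$ of it is an isomorphism on homotopy groups in degrees $\le2k+1$. It is then again a homology isomorphism in degrees $\le2k$. By induction, $\iota$ induces an isomorphism on $C^{\bullet,2k}$. So it suffices to show that $f\circ\iota$ induces zero. If $k\notin W$, then $f$ also kills $H_{2k}(Y;\Q)$. In that case $f\circ\iota$ factors through a point, and induces zero for all $s\ge0$.

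In general, let $Y'\to V$ collapse the $(2k-2)$-skeleton, so that $V$ is a wedge of $2k$-spheres. In rational homology, $f\circ\iota$ factors through a coalgebra map $H_*(V;\Q)\to H_*(Y;\Q)$. This map is a morphism of $\cA$, because $BP_*Y'\to BP_*V$ is onto. Each $R^sV$ is $(2k-1)$-connected with $\pi_{2k}=H_{2k}(V)$, and the cosimplicial group $C^{\bullet,2k}(V)$ is constant. Thus $E_2^{s,2k}(V)=0$ for $s\ge1$, which proves (a).
\end{proof}

The next proof uses the Hattori--Stong theorem (\cite{Hat}) in the following form. A rational homology class of an even space $X$ lies in $BP_*X$ if and only if it lies in $K_0(X;\Z_{(p)})$, embedded by the Chern character.

\begin{proof}[Proof of Proposition \ref{sharp}] Let $e=e(k,n)$, which we may assume positive. Let $Y=\Omega SU(n)$ and $Z=\Omega SU\simeq BU$. By \cite{Bott},
$$BP_*Y=A[b_1,\ldots,b_{n-1}]\subset A[b_1,b_2,\ldots]=BP_*Z,$$
where $b_j\in BP_{2j}(\CP^\infty)$ is dual to the $j$th power of the orientation class $x$, and $b_0=1$. Let $\beta_j\in H_{2j}(\CP^\infty)$ be dual to the $j$th power of the first Chern class $z$. Rationally $x$ is a power series in $z$, and $\sum b_jx^j=\sum\beta_jz^j$. Up to sign, the Hurewicz image of a generator of $\pi_{2k}(Z)$ is
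$$\omega=k!\,[z^k]\log\Bigl(\sum_{j\ge0}b_jx^j\Bigr),$$
since this is the primitive class on which the Chern character takes the value 1.

Put $\sigma_j=k!\,[z^k]x^j$, so that $k!\,\beta_k=\sum\sigma_jb_j$, and $\sigma_j=0$ for $j>k$. In $K$-theory $x$ is replaced by $e^z-1$, and the corresponding coefficients are the $j!\,S(k,j)$. Apply the Hattori--Stong theorem to $\CP^\infty/\CP^{j-1}$ and use Lemma \ref{num}. This shows that $p^{e(k,j)}$ divides $\sigma_j$ for $j\le k$. Since $S(k,1)=1$, it also shows that some $\sigma_j$ is not divisible by $p$. The linear part of $\omega$ is $\sum\sigma_jb_j$, so $\omega$ is not divisible by $p$.

The coefficient of $\prod b_i^{m_i}$ in $\omega$ is
$$\pm\frac{(\sum m_i-1)!}{\prod m_i!}\,\sigma_j,\qquad\text{where }j=\sum im_i.$$
Suppose that $j\le k$ and that $m_i>0$ for some $i\ge n$, and let $a=\nu(m_i)$. The fraction becomes an integer when multiplied by $m_i$, and $j\ge np^a$. If $a=0$, the coefficient is divisible by $p^{e(k,j)}$, and hence by $p^e$. If $a\ge1$, then by Lemma \ref{num} its valuation is at least
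$$\nu((np^a)!)-a\ge n-1+\nu(n!)\ge e.$$
Therefore $\omega\equiv y$ mod $p^e$ for some $y\in BP_{2k}Y$, and $y$ is not divisible by $p$.

Let $d$ be the differential in (\ref{C}). We have $d\omega=0$, since $\omega$ is spherical. The map $C^{1,2k}(Y)\to C^{1,2k}(Z)$ is split injective, since $RY\to RZ$ has a retraction. Hence $dy=p^eu$ for some $u\in C^{1,2k}(Y)$, and $u$ is a cocycle because the complex is torsion-free.

Suppose that $p^{e-1}u=dy'$. Then $y-py'$ lies in $E_2^{0,2k}(Y)$. This group is torsion-free, and it is annihilated by $k!$ by Proposition \ref{loop}(a), so it is zero. Thus $y=py'$, a contradiction. So the class of $u$ has order exactly $p^e$.
\end{proof}

\section{Relationship with the unstable cobar complex}\label{cobar}
Calculations for $SU(n)$, such as those of \cite{Ben}, \cite{D91}, and \cite{BD}, are made in a complex much smaller than (\ref{C}). In that complex, the counterpart of Corollary \ref{scalar}(1) is given by an explicit chain homotopy. We write it down, and deduce Proposition \ref{lin}.

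Let $\Gamma=BP_*BP=A[h_1,h_2,\ldots]$, where $h_m$ is the conjugate of Quillen's generator $t_m$, and let $h_0=1$. For a free $A$-module $N$ concentrated in positive odd degrees, let $U(N)\subset\Gamma\ot_AN$ be the $A$-span of the elements
\begin{equation}\label{U}h_1^{j_1}h_2^{j_2}\cdots\ot y\quad\text{with}\quad2(j_1+j_2+\cdots)<|y|.\end{equation}
This is again such a module, and $U$ is a functor. Let $M$ be the module of coalgebra primitives of $BP_*(SU(n))$. By \cite{BCM} (see also \cite{Ben}), $E_2(SU(n))$ is naturally the cohomology of the cosimplicial subgroup $U^s(M)$ of the cobar construction $\Gamma^{\ot s}\ot_AM$.

We have $\Gamma\ot\Q=A\ot A\ot\Q$ and $M\ot\Q=A\ot P$, where $P=\pi_*(SU(n))\ot\Q$ lies in the degrees $2w+1$ with $1\le w\le n-1$. So the rational cobar construction is spanned by the tensors
\begin{equation}\label{tens}\alpha_0\ot\cdots\ot\alpha_s\ot\zeta,\qquad\alpha_j\in A_{2u_j},\quad\zeta\in P_{2w+1}.\end{equation}
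For $0\le l\le s+1$, the coface $d^l$ inserts a 1 in position $l$. The tensor (\ref{tens}) has degree $2k+1$, where $k=u_0+\cdots+u_s+w$. In this section, $\psi^i$ denotes the operator which multiplies it by $i^w$.

Fix $i\ge1$. Define a ring homomorphism $\epsilon_i:\Gamma\to A\ot\Q$ by $\epsilon_i(\alpha\,\eta_R(\alpha'))=i^{|\alpha'|/2}\alpha\alpha'$. For $N$ as above, define
$$\theta:\Gamma\ot_AN\to N\ot\Q,\qquad\theta(\gamma\ot y)=i^q\epsilon_i(\gamma)y\quad\text{if }|y|=2q+1.$$
This is well defined, $A$-linear, and degree-preserving.

\begin{lem}\label{theta} The map $\theta$ carries $U(N)$ into $N$.\end{lem}
\begin{proof} Let $\log x=\sum\mu_jx^{p^j}$ be the logarithm of the formal group law $F$ of $BP$. The conjugate of Quillen's formula for $\eta_R$ is $\mu_m=\sum_j\eta_R(\mu_j)h_{m-j}^{p^j}$. Apply $\epsilon_i$ and multiply by $i$. With $c_m=i\,\epsilon_i(h_m)$, the result is
$$i\mu_m=\sum_j\mu_jc_{m-j}^{p^j}.$$
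This says that the $i$-series of $F$ is $[i](x)=\sum^Fc_mx^{p^m}$. The $i$-series has coefficients in $A$, so $c_m\in A$ by induction on $m$. If $|y|=2q+1$, then $\theta$ sends (\ref{U}) to
$$i^{\,q-(j_1+j_2+\cdots)}\,c_1^{j_1}c_2^{j_2}\cdots y.$$
The inequality in (\ref{U}) says exactly that the exponent of $i$ is nonnegative.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lin}] By Lemma \ref{theta}, for $0\le j<s$ there is a map $H_j=U^j(\theta):U^s(M)\to U^{s-1}(M)$. It sends (\ref{tens}) to
$$i^{\,u_{j+1}+\cdots+u_s+w}\,\alpha_0\ot\cdots\ot\alpha_j\alpha_{j+1}\ot\cdots\ot\alpha_s\ot\zeta.$$
For $0\le j\le s+1$, let $D_j$ multiply (\ref{tens}) by $i^{u_j+\cdots+u_s+w}$. Then
$$H_jd^l=\begin{cases}d^lH_{j-1}&l<j\\ D_l&l=j,\ j+1\\ d^{l-1}H_j&l>j+1.\end{cases}$$
Let $H=\sum(-1)^jH_j$ and $d=\sum(-1)^ld^l$. In degree $2k+1$ we obtain
\begin{equation}\label{htpy}dH+Hd=\sum_{j=0}^s(D_j-D_{j+1})=i^k-\psi^i.\end{equation}
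So $\psi^i$ preserves $U^\bullet(M)$, and it induces multiplication by $i^k$ on $E_2^{s,2k+1}$. The map in (b) induces $\ell\psi^\ell$ on $U^\bullet(M)$, and (b) follows.

For (a), let the $a_i$ satisfy (\ref{rel}). In degree $2k+1$, the chain map $\sum a_i\psi^i$ kills every tensor (\ref{tens}) with $w<k$. Its image therefore lies in the intersection of $U^s(M)$ with $1\ot\cdots\ot1\ot P_{2k+1}$. These intersections form a cosimplicial group whose codegeneracies are injective. Such a group is constant, and has no cohomology for $s\ge1$. So $\sum a_i\psi^i$ induces zero on $E_2^{s,2k+1}$ for $s\ge1$, while by (\ref{htpy}) it induces $\sum a_ii^k$.
\end{proof}

The two arguments have different advantages. That of Section \ref{adams} does not need a cobar description, and so reaches groups with torsion in their homology. The present one shows where instability is used. If $p\nmid i$, then $\theta$ is integral on all of $\Gamma\ot_AN$, so (\ref{htpy}) holds in the stable cobar complex as well. These $i$ alone give annihilators whose valuations are unbounded as $k$ varies. If $p\mid i$, then integrality depends on the unstable condition in (\ref{U}), and it is these operations which make the bound uniform in $k$.

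\end{document}
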